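\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fcons}{\mathcal{C}}
\newcommand{\kmc}{\mathsf{K_m}(\fcons)}
\newcommand{\hil}{\mathsf{H}(\fcons)}
\newcommand{\lang}{\mathscr{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ont}{\mathcal{O}}
\newcommand{\conv}[1]{\overline{#1}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\lit}{\mathsf{lit}}
\newcommand{\sig}{\mathsf{sig}}

\title{Strong Lyndon Interpolation for Grammar Logics:\\
A Short Proof with Inseparable Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

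\begin{document}
\maketitle

\begin{abstract}
A multi-modal logic has the \emph{strong Lyndon interpolation property (strong LIP)} if each of its valid implications has an interpolant whose literals and modal indices occur on both sides. Lyon recently established this property for all bridge-free grammar logics with converses and seriality, using tree sequents, a partition algorithm, and an interpolation calculus. We give a self-contained proof that consists of one model construction and four short lemmas. The worlds of the model are inseparable pairs of theories, as in the classical method of Henkin and Gabbay, and each theory constrains only those accessibility relations whose indices occur on its side of the implication. No sequent calculus, bisimulation, or completeness theorem is needed. The same proof applies under global assumptions, and it bounds the indices needed in interpolants when bridge axioms are present.
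\end{abstract}

\noindent\textbf{Keywords:} Canonical model, Converse modality, Grammar logics, Inseparable pair, Lyndon interpolation, Strong interpolation

\section{Introduction}\label{sec:intro}

\subsection{Grammar Logics}

Grammar logics go back to Fari\~nas del Cerro and Penttonen~\cite{CerPen88}. In the version with converses~\cite{DemNiv05}, every index $x$ comes with an index $\conv{x}$ for the inverse relation. A logic is specified by \emph{path conditions}, which say that the endpoints of any path labeled $x_1\cdots x_n$ are related by $x$, and, in this paper, also by \emph{seriality conditions}. It is \emph{bridge-free} if each path condition involves just one index and its converse. Reflexivity, transitivity, symmetry, and Euclideanity are all conditions of this kind.

\subsection{Strong Interpolation}

Craig interpolation~\cite{Cra57} restricts an interpolant to the shared atoms, and Lyndon interpolation~\cite{Lyn59} also restricts their polarities. Van Benthem~\cite{vBe97} and Marx~\cite{Mar98} considered the further demand that the modalities be shared. Sano and Yamasaki~\cite{SanYam26} obtained Craig interpolants with shared indices for several tense logics, and B\'ilkov\'a, Fussner, and Kuznets~\cite{BilFusKuz25} obtained Lyndon interpolants with shared indices for $\mathsf{S5}_n$.

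Lyon~\cite[Theorem~6.8]{Lyo26} subsumed these last two results by proving that every bridge-free grammar logic has the strong LIP. His argument starts from the completeness of a cut-free tree sequent calculus. It determines which side of the implication uses each edge of a proof, sorts the labels into three classes, and runs an interpolation calculus whose interpolants are sets of sets of labeled formulae. To our knowledge, this is the only previous proof of the theorem.

\subsection{Semantic Interpolation}

Our proof belongs to an older tradition. Building a countermodel from a pair of theories that no common formula separates is an idea of Henkin~\cite{Hen63}. It was brought to modal logic by Gabbay~\cite{Gab72} and used by Smory\'nski~\cite{Smo78}; see~\cite[Chapter~14]{ChaZak97} for a textbook account, and Maksimova~\cite{Mak82} for early results on modal Lyndon interpolation. We take this method over, and Lemma~\ref{lem:extension} is its standard first step.

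The closest semantic results use \emph{bisimulation products} (see~\cite{BezCatIem25} for an exposition). With them, Marx~\cite{Mar98} obtained Craig interpolants with shared modalities for canonical logics with non-interacting universal Horn conditions. His theorem does not address polarities, converses, or seriality. Dvorkin~\cite{Dvo26a,Dvo26b} recently obtained Lyndon interpolation for canonical logics preserved under such products, in a language with a single modality. On that route, one constructs the canonical model, shows that preservation of common formulae is a full bisimulation on it, forms the product, checks that the product is a frame of the logic, and transfers truth along the projections. Our model can be viewed as such a product, with each non-shared index read from at most one coordinate, so the underlying structure is in the spirit of these works. However, we define it directly, and none of the intermediate objects is needed.

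\subsection{Contributions}

(1) We prove Lyon's theorem with the four lemmas of an ordinary completeness proof: extension, existence, frame conditions, and truth. What adapts the classical method to this theorem is a guard in the definition of accessibility: \emph{a theory constrains the relation $\R_x$ only if $x$ occurs on its side}. As a result, an index enters an interpolant only when it is shared, and converses, path conditions, and seriality take a few lines each.

(2) The same four lemmas yield interpolants relative to global assumptions, a direction left open in~\cite[Section~7]{Lyo26}, and they also apply to logics with bridges.

(3) Interpolants and proofs of their correctness remain computable. Our procedure is a search, however, and does not replace Lyon's direct transformation of proofs as a practical algorithm.

\subsection{Paper Organization}

Section~\ref{sec:prelims} fixes the definitions. Section~\ref{sec:pairs} constructs the model. Section~\ref{sec:main} proves the main theorem and then derives (2) and (3), and Section~\ref{sec:conclusion} concludes.

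\section{Preliminaries}\label{sec:prelims}

We first recall the logics (Section~\ref{subsec:logics}) and then the interpolation property (Section~\ref{subsec:lip}). The setting is that of~\cite{Lyo26}.

\subsection{Classical Grammar Logics}\label{subsec:logics}

Fix a countable set of atoms and a non-empty countable alphabet $\Sigma$ with a fixed-point-free involution $x\mapsto\conv{x}$. Formulae are in negation normal form:
\[
A ::= p \mid \neg p \mid \top \mid \bot \mid A\lor A \mid A\land A \mid \dia{x}A \mid [x]A
\qquad (p \text{ an atom},\ x\in\Sigma).
\]
The \emph{literals} $p$ and $\neg p$ are treated as indecomposable. Negation is extended to all formulae by the De Morgan laws, so that $\neg\neg A=A$ and $\neg\dia{x}A=[x]\neg A$. We write $A\to B$ for $\neg A\lor B$.

A \emph{frame} is a non-empty set $\W$ with binary relations $\R_x$ for $x\in\Sigma$, such that $w\R_x u$ iff $u\R_{\conv{x}}w$. A \emph{model} adds a valuation $\V$, and $\M,w\vDash A$ is defined by the usual Kripke clauses. For a string $s=x_1\cdots x_n$, let $\R_s$ be the composition of $\R_{x_1},\dots,\R_{x_n}$, and let $[s]A:=[x_1]\cdots[x_n]A$. For $n=0$, these are the identity relation and $A$.

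\begin{definition}[Grammar Logic]
A \emph{path condition} is an inclusion $\R_s\subseteq\R_x$. The \emph{seriality condition} $\mathrm{D}_x$ says that every world has an $\R_x$-successor. Given a set $\fcons$ of such conditions, a \emph{$\fcons$-model} is a model whose frame satisfies $\fcons$. The logic $\kmc$ consists of the formulae true at all worlds of all $\fcons$-models.
\end{definition}

The next lemma is immediate from the semantic clauses.

\begin{lemma}[Basic Principles]\label{lem:basic}
The logic $\kmc$ contains all instances of propositional tautologies and all formulae of the following forms:
\begin{itemize}
\item[\rm(Con)] $C\to[x]\dia{\conv{x}}C$;
\item[\rm(Path)] $[x]C\to[s]C$, where $(\R_s\subseteq\R_x)\in\fcons$;
\item[\rm(Ser)] $\dia{x}\top$, where $\mathrm{D}_x\in\fcons$.
\end{itemize}
It is closed under modus ponens and under the rule
\begin{itemize}
\item[\rm(K)] from $C_1\land\dots\land C_n\to E$ infer $[x]C_1\land\dots\land[x]C_n\to[x]E$, where $n\geq0$.
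\end{itemize}
\end{lemma}

For a set $\Gamma$ of formulae, write $\Gamma\vdash E$ if $\bigwedge\Gamma_0\to E\in\kmc$ for some finite $\Gamma_0\subseteq\Gamma$, and put $\Gamma^x:=\{C\mid[x]C\in\Gamma\}$. Then:
\begin{align}
&\text{if } \Gamma^x\vdash E, \text{ then } \Gamma\vdash[x]E; \label{eq:box}\\
&\text{if } \Gamma^x\cup\{C\}\vdash E \text{ and } \dia{x}C\in\Gamma, \text{ then } \Gamma\vdash\dia{x}E. \label{eq:dia}
\end{align}
Here \eqref{eq:box} restates (K). For \eqref{eq:dia}, apply \eqref{eq:box} to $\Gamma^x\cup\{\neg E\}\vdash\neg C$ to get $\Gamma\cup\{[x]\neg E\}\vdash[x]\neg C$, and contrapose.

We call $\Gamma$ \emph{consistent} if $\Gamma\nvdash\bot$, and \emph{maximal consistent} if, in addition, it contains $C$ or $\neg C$ for every formula $C$. By propositional logic, a maximal consistent set is closed under $\vdash$ and contains a disjunct of each disjunction in it.

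\subsection{Strong Lyndon Interpolation}\label{subsec:lip}

Let $\lit(A)$ be the set of literals occurring in $A$. Thus $p\in\lit(A)$ means that $p$ occurs positively in $A$, and $\neg p\in\lit(A)$ that it occurs negatively. Let $\sig(A)$ be the set of all $x$ such that $x$ or $\conv{x}$ indexes a modality in $A$. Negating a formula negates its literals and leaves $\sig$ unchanged.

\begin{definition}[Strong LIP]
A \emph{strong Lyndon interpolant} of $A\to B$ is a formula $I$ such that $A\to I\in\kmc$, $I\to B\in\kmc$, and
\[
\lit(I)\subseteq\lit(A)\cap\lit(B),\qquad \sig(I)\subseteq\sig(A)\cap\sig(B).
\]
The logic $\kmc$ has the \emph{strong LIP} if every implication in $\kmc$ has such an interpolant.
\end{definition}

\begin{definition}[Bridge-Free Grammar Logics]\label{def:bridge-free}
The logic $\kmc$ is \emph{bridge-free} if $s\in\{x,\conv{x}\}^*$ for every $(\R_s\subseteq\R_x)\in\fcons$.
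\end{definition}

In~\cite{Lyo26}, the requirement is that every string derivable from $x$ lie in $\{x,\conv{x}\}^*$, in the grammar that has the productions $x\longrightarrow s$ and $\conv{x}\longrightarrow\conv{s}$ for each $(\R_s\subseteq\R_x)\in\fcons$. One-step derivations show that every such logic satisfies Definition~\ref{def:bridge-free}, which is the direction we need.

\section{Inseparable Pairs}\label{sec:pairs}

In this section, we introduce separators (Section~\ref{subsec:separators}) and build a model from pairs that have none (Section~\ref{subsec:model}). Fix a bridge-free logic $\kmc$ and formulae $A$ and $B$. Put $A_1:=A$ and $A_2:=\neg B$, and for $i\in\{1,2\}$ let
\[
\Sigma_i:=\sig(A_i),\qquad
\lang_i:=\{C\mid\lit(C)\subseteq\lit(A_i)\text{ and }\sig(C)\subseteq\Sigma_i\}.
\]
The set $\lang_i$ contains $A_i$, $\top$, and $\bot$. It is closed under subformulae, under $\land$ and $\lor$, and under $\dia{x}$ and $[x]$ for $x\in\Sigma_i$. The set $\Sigma_i$ is closed under converses, and so bridge-freeness gives:
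\begin{equation}\label{eq:closed}
\text{if } x\in\Sigma_i \text{ and } (\R_s\subseteq\R_x)\in\fcons, \text{ then } s\in\Sigma_i^*.
\end{equation}

\subsection{Separators}\label{subsec:separators}

\begin{definition}[Separator]
A formula $I$ \emph{separates} a pair $(\Gamma_1,\Gamma_2)$ of sets of arbitrary formulae if
\[
I\in\lang_1,\qquad \neg I\in\lang_2,\qquad \Gamma_1\vdash I,\qquad \Gamma_2\vdash\neg I.
\]
The pair is \emph{inseparable} if no formula separates it.
\end{definition}

The separators of $(\{A_1\},\{A_2\})$ are exactly the strong Lyndon interpolants of $A\to B$. The definition is symmetric in the two sides: exchanging the subscripts $1$ and $2$ just replaces $I$ by $\neg I$.

\begin{lemma}[Extension]\label{lem:extension}
Every inseparable pair extends, coordinatewise, to an inseparable pair of maximal consistent sets.
\end{lemma}

\begin{proof}
If $I$ separates $(\Gamma_1\cup\{C\},\Gamma_2)$ and $J$ separates $(\Gamma_1\cup\{\neg C\},\Gamma_2)$, then $I\lor J$ separates $(\Gamma_1,\Gamma_2)$. Hence one of $C$ and $\neg C$ can be added to the first coordinate of an inseparable pair without losing inseparability. By symmetry, the same holds for the second coordinate. Do this for both coordinates along an enumeration of all formulae, and take unions. The resulting pair is inseparable because $\vdash$ involves only finitely many premises. Both coordinates are consistent, as otherwise $\bot$ or $\top$ would separate it.
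\end{proof}

\subsection{The Pair Model}\label{subsec:model}

\begin{definition}[Pair Model]\label{def:model}
Let $\W$ be the set of inseparable pairs $w=(w_1,w_2)$ of maximal consistent sets. Define $\M:=(\W,\{\R_x\mid x\in\Sigma\},\V)$ by
\begin{align*}
w\R_x u &\iff w_i^x\subseteq u_i \text{ for each } i \text{ such that } x\in\Sigma_i,\\
w\in\V(p) &\iff p\in w_i\cap\lang_i \text{ for some } i.
\end{align*}
\end{definition}

\begin{lemma}[Existence]\label{lem:existence}
Let $w\in\W$, $x\in\Sigma_i$, and $\dia{x}C\in w_i$. Then there is a $u\in\W$ with $w\R_x u$ and $C\in u_i$.
\end{lemma}

\begin{proof}
By symmetry, assume $i=1$. Let $\Delta:=w_2^x$ if $x\in\Sigma_2$, and $\Delta:=\emptyset$ otherwise. By Lemma~\ref{lem:extension}, it suffices to show that $(w_1^x\cup\{C\},\Delta)$ is inseparable. Suppose that $I$ separates it. Then $w_1\vdash\dia{x}I$ by \eqref{eq:dia}.

If $x\in\Sigma_2$, then $w_2\vdash[x]\neg I$ by \eqref{eq:box}. Since $\dia{x}I\in\lang_1$ and $[x]\neg I\in\lang_2$, the formula $\dia{x}I$ separates $w$. If $x\notin\Sigma_2$, then $\emptyset\vdash\neg I$, so $w_1\vdash[x]\neg I$ by \eqref{eq:box}, and $w_1$ is inconsistent. Both cases contradict $w\in\W$.
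\end{proof}

\begin{lemma}[Frame Conditions]\label{lem:frame}
If $\W\neq\emptyset$, then $\M$ is a $\fcons$-model.
\end{lemma}

\begin{proof}
\emph{Converses.} Let $w\R_x u$, $\conv{x}\in\Sigma_i$, and $[\conv{x}]C\in u_i$. If $\neg C\in w_i$, then $[x]\dia{\conv{x}}\neg C\in w_i$ by (Con). As $x\in\Sigma_i$, this gives $\dia{\conv{x}}\neg C\in u_i$, which contradicts the consistency of $u_i$. Hence $C\in w_i$, and so $u\R_{\conv{x}}w$. The other direction is the same statement for $\conv{x}$.

\emph{Path conditions.} Let $(\R_s\subseteq\R_x)\in\fcons$, $w\R_s u$, $x\in\Sigma_i$, and $[x]C\in w_i$. Then $[s]C\in w_i$ by (Path). By \eqref{eq:closed}, all characters of $s$ lie in $\Sigma_i$, so each step of the path from $w$ to $u$ removes one box in the $i$-th coordinate. Hence $C\in u_i$, and so $w\R_x u$.

\emph{Seriality.} Let $\mathrm{D}_x\in\fcons$ and $w\in\W$. If $x\in\Sigma_i$ for some $i$, apply Lemma~\ref{lem:existence} to $\dia{x}\top$, which lies in $w_i$ by (Ser). Otherwise, $\R_x=\W\times\W$.
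\end{proof}

\begin{lemma}[Truth]\label{lem:truth}
If $w\in\W$ and $C\in w_i\cap\lang_i$, then $\M,w\vDash C$.
\end{lemma}

\begin{proof}
By induction on $C$.

\emph{Base case.} For an atom, the claim holds by the definition of $\V$. Let $C=\neg p$, and suppose that $w\in\V(p)$, say $p\in w_j\cap\lang_j$. If $j=i$, then $w_i$ is inconsistent. If $j\neq i$, then $p$ or $\neg p$ separates $w$, according as $j=1$ or $j=2$. Hence $w\notin\V(p)$. The case of $\top$ is trivial, and $\bot\notin w_i$.

\emph{Inductive step.} The cases of $\land$ and $\lor$ follow from the maximal consistency of $w_i$. If $C$ is $[x]E$ or $\dia{x}E$, then $x\in\Sigma_i$ and $E\in\lang_i$. In the first case, $E\in u_i$ for every $u$ with $w\R_x u$, by the definition of $\R_x$. In the second, $E\in u_i$ for some such $u$, by Lemma~\ref{lem:existence}. The induction hypothesis finishes both cases.
\end{proof}

\section{Strong Lyndon Interpolation}\label{sec:main}

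The main theorem now follows at once (Section~\ref{subsec:theorem}). Afterwards, we record two by-products of its proof (Sections~\ref{subsec:effective} and~\ref{subsec:global}).

\subsection{The Strong Lyndon Interpolation Theorem}\label{subsec:theorem}

\begin{theorem}[Strong Lyndon Interpolation]\label{thm:main}
If $\fcons$ is a set of path and seriality conditions such that $\kmc$ is bridge-free, then $\kmc$ has the strong LIP.
\end{theorem}

\begin{proof}
Suppose that $A\to B$ has no strong Lyndon interpolant. Then $(\{A\},\{\neg B\})$ is inseparable, so by Lemma~\ref{lem:extension} there is a $w\in\W$ with $A\in w_1$ and $\neg B\in w_2$. By Lemma~\ref{lem:frame}, $\M$ is a $\fcons$-model. By Lemma~\ref{lem:truth}, $\M,w\vDash A$ and $\M,w\vDash\neg B$. Hence $A\to B\notin\kmc$.
\end{proof}

\subsection{Computing Interpolants}\label{subsec:effective}

Let $\hil$ be the Hilbert calculus whose axioms and rules are those listed in Lemma~\ref{lem:basic}. By that lemma, it is sound. We assume here that the syntax is coded effectively.

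\begin{corollary}\label{cor:effective}
Let $\kmc$ be bridge-free, with $\fcons$ recursively enumerable. From any $A\to B\in\kmc$, one can compute a strong Lyndon interpolant $I$ and derivations of $A\to I$ and $I\to B$ in $\hil$.
\end{corollary}

\begin{proof}
The only properties of $\vdash$ used above are those that follow from Lemma~\ref{lem:basic}. The proof of Theorem~\ref{thm:main} therefore stands if $\vdash$ is defined from the theorems of $\hil$. It then shows that $I$ and the two derivations exist. Enumerate pairs of derivations until they end in $A\to I$ and $I\to B$ for an $I$ with the required literals and indices.
\end{proof}

If a proof of $A\to B$ is given, as in~\cite{Lyo26}, then no assumption on the enumerability of $\fcons$ is needed. A finite proof, with its side conditions witnessed, invokes only a finite $\fcons_0\subseteq\fcons$, and the corollary applies to $\fcons_0$. By Theorem~\ref{thm:main}, the search also terminates in any other sound and complete calculus whose proofs can be enumerated, such as a tree sequent calculus.

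\subsection{Bridges and Global Assumptions}\label{subsec:global}

Now let $\fcons$ be an arbitrary set of path and seriality conditions, and let $\ont_1$ and $\ont_2$ be sets of formulae. Write $\vDash_{\ont}C$ if $C$ is true everywhere in each $\fcons$-model in which all members of $\ont_1\cup\ont_2$ are true everywhere. We extend $\lit$ and $\sig$ to sets by taking unions. With $A_1=A$ and $A_2=\neg B$ as before, let $\Sigma_i$ now be the least set that includes $\sig(A_i)\cup\sig(\ont_i)$, is closed under converses, and satisfies \eqref{eq:closed}. For a bridge-free logic, this is just $\sig(A_i)\cup\sig(\ont_i)$.

\begin{theorem}\label{thm:global}
If $\vDash_{\ont}A\to B$, then there is a formula $I$ such that $\vDash_{\ont}A\to I$, $\vDash_{\ont}I\to B$, and
\[
\lit(I)\subseteq\lit(A)\cup\lit(\ont_1),\qquad
\lit(\neg I)\subseteq\lit(\neg B)\cup\lit(\ont_2),\qquad
\sig(I)\subseteq\Sigma_1\cap\Sigma_2.
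\]
\end{theorem}

\begin{proof}
Define $\vdash$ from the set $\{C\mid{}\vDash_{\ont}C\}$, which has all the properties in Lemma~\ref{lem:basic}. Let $\lang_i$ consist of the formulae with literals in $\lit(A_i)\cup\lit(\ont_i)$ and indices in $\Sigma_i$. The required formulae $I$ are then the separators of $(\{A\},\{\neg B\})$. Section~\ref{sec:pairs} applies unchanged, since it uses bridge-freeness only through \eqref{eq:closed}. Thus, if there is no separator, $\M$ is a $\fcons$-model that falsifies $A\to B$ at some world. Each member of $\ont_i$ lies in $\lang_i$ and in every maximal consistent set, so it is true everywhere in $\M$ by Lemma~\ref{lem:truth}. This contradicts $\vDash_{\ont}A\to B$.
\end{proof}

For $\ont_1=\ont_2=\emptyset$, we obtain ordinary Lyndon interpolation for every grammar logic with seriality; the case without seriality is due to Lyon~\cite{Lyo21}. For bridge-free logics, we obtain the strong LIP relative to ontologies with general concept inclusions, in the sense recalled in~\cite[Section~7]{Lyo26}, where both implications are evaluated under the union of the two ontologies. Related Craig interpolation results for description logics are due to ten Cate, Franconi, and Seylan~\cite{TenFraSey13}, and a condition akin to \eqref{eq:closed} appears as \emph{safety} of role inclusions in the work of Fortin, Konev, and Wolter~\cite{ForKonWol22}.

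\section{Concluding Remarks}\label{sec:conclusion}

We have derived the strong LIP for bridge-free grammar logics from a single canonical construction. Each requirement on the interpolant is handled in one place: polarities in the base case of Lemma~\ref{lem:truth}, and indices in the case distinction of Lemma~\ref{lem:existence}. Bridge-freeness serves only to keep a path within the indices of one side in Lemma~\ref{lem:frame}.

Two questions remain. First, our argument gives no explicit bound on the size of interpolants, and it would be useful to obtain one in terms of the size of a Hilbert derivation. Second, Theorem~\ref{thm:global} gives a set of indices that always suffices in the presence of bridges, but it does not settle Lyon's question~\cite{Lyo26} of exactly which grammar logics have the strong LIP.

\end{document}
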